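\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hrho}{\hat\rho}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Ricci bounds via a walk on edges]{Ricci bounds for weakly
interacting Markov chains\\ via a walk on edges}
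\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar, Henderson, Menz and Tetali bounded the entropic Ricci curvature
of a Markov chain with commuting moves in terms of the inhomogeneity of
its jump rates. We give a short proof of their criterion. It rests on a
reversible random walk on oriented edges whose endpoints follow the
given chain up to an explicit correction. The argument yields a sharper
constant and extends to conjugacy-invariant Cayley graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold, Ricci curvature is the term that appears when
the gradient is commuted with the Laplacian. This commutation formula
underlies the work of Bakry and \'Emery \cite{BE85}, who deduced
logarithmic Sobolev inequalities from positive curvature.

For finite Markov chains, Erbar--Maas \cite{EM12} and Mielke
\cite{Mie13} developed a notion of curvature based on convexity of the
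entropy with respect to a discrete transport distance \cite{Ma11}. A
positive lower bound on this \emph{entropic Ricci curvature} implies
modified logarithmic Sobolev, Poincar\'e and transport inequalities.
After results for particular particle systems in \cite{EMT15,FM16},
Erbar, Henderson, Menz and Tetali \cite{EHMT} found a general criterion
for such bounds and applied it to Ising and hard-core models. The purpose
of this note is to give a simpler proof of their criterion.

To state it, let
\[
 L\psi(x)=\sum_{\delta\in G}c(x,\delta)\big(\psi(\delta x)-\psi(x)\big)
\]
generate an irreducible chain on a finite set $\cX$, reversible with
respect to $\pi$. Here $G$ is a set of moves, each of which has an
inverse move (see Definition~\ref{def:map}). Write
$q(x,\delta,\eta)=c(x,\delta)c(x,\eta)\pi(x)$. For
$\eta\neq\delta^{\pm1}$, let
\begin{equation}\label{eq:qstar}
 q_*(x,\delta,\eta)=\min\big\{q(x,\delta,\eta),\,
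 q(\delta x,\delta^{-1},\eta),\,q(\eta x,\delta,\eta^{-1}),\,
 q(\delta\eta x,\delta^{-1},\eta^{-1})\big\}
\end{equation}
be the least value of $q$ at a corner of the square spanned by $\delta$
and $\eta$ at $x$. When $c(x,\delta)>0$, put
\begin{equation}\label{eq:lambda}
 \lambda(x,\delta)=c(x,\delta)-\one_{\delta\neq\delta^{-1}}\,c(\delta x,\delta)
 -\sum_{\eta\neq\delta^{\pm1}}
 \frac{(q-q_*)(\delta x,\delta^{-1},\eta)}{c(x,\delta)\pi(x)}\;.
\end{equation}

\begin{theorem}[{\cite[Thm.~1.1]{EHMT}}]\label{thm:intro}
If the moves commute and
$\lambda_*:=\min\{\lambda(x,\delta):c(x,\delta)>0\}\geq0$, then the chain
has entropic Ricci curvature at least $2\lambda_*$.
\end{theorem}

Theorem~\ref{thm:main} below contains this statement together with its
refinement \cite[Thm.~3.9]{EHMT}, and has a sharper constant.

The original proof expands the Hessian of the entropy into terms indexed
by triples $(x,\delta,\eta)$. One part of the sum is discarded by the
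method of admissible functions of \cite{CDPP,FM16}. The remaining
off-diagonal terms are compared with diagonal ones through a matrix
inequality, and a third estimate handles the diagonal terms.

Our proof needs neither this expansion nor the three estimates. We let an
oriented edge perform a random walk: it slides across squares with weight
$q_*$, and it steps forward or backward with weight $q-q_*$. Each
endpoint then jumps at the rates of the original chain, except that its
rate of jumping along the edge itself is too small by exactly
\eqref{eq:lambda}. This gives an exact formula for commuting the gradient
with $L$. Since the walk is reversible, one summation by parts finishes
the proof. The only result we quote is the Hessian characterization of
Ricci bounds from \cite{EM12}, which is also where \cite{EHMT} starts.

The closest earlier work is the method of coupling rates of Conforti
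\cite{Con22}, which Pedrotti \cite{Ped25} applied to entropic curvature.
In their examples two neighbouring copies of the chain either merge or
remain neighbours. The jumps of our walk are modelled on the non-merging
transitions of their couplings for spin systems, and we use concavity of
the logarithmic mean as in \cite{EM12,Ped25}. In \cite{Con22,Ped25} the
couplings are built, and the resulting sums analysed, separately for each
class of models. What we add is that the weights \eqref{eq:qstar} define
such jumps for every chain with commuting moves, and that with merging
left out they form a \emph{reversible} chain on edges. This one property
accounts for all cancellations. Commutation formulas as a route to
discrete curvature also have a history: see Forman \cite{For03} for cell
complexes, Chafa\"i--Joulin \cite{CJ13} for birth and death chains, and
M\"unch--Wirth--Zhang \cite{MWZ24}, who recover in this way the bounds of
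\cite{EM12} for homogeneous rates.

\medskip

\textbf{Organization:} Section~\ref{sec:prelim} fixes notation. The proof
of Theorem~\ref{thm:intro} consists of Proposition~\ref{prop:bochner} and
Lemma~\ref{lem:walk} in Section~\ref{sec:walk}, where we also treat
Cayley graphs. Section~\ref{sec:examples} contains two examples.

\section{Entropic Ricci curvature in edge notation}\label{sec:prelim}

\subsection{Moves and oriented edges}

Let $Q$ be irreducible transition rates on a finite set $\cX$, reversible
with respect to the probability measure $\pi$, and let $L$ be their
generator. As in \cite[Rem.~3.2]{EHMT}, moves may act on a larger set
$\cX'\supseteq\cX$, to which $\pi$ is extended by zero. We write
$\nabla_\delta f(x)=f(\delta x)-f(x)$, and omit terms of zero weight from
all sums.

\begin{definition}\label{def:map}
A \emph{mapping representation} consists of a finite set $G$ of maps
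$\cX'\to\cX'$, an involution $\delta\mapsto\delta^{-1}$ of $G$, and rates
$c:\cX'\times G\to[0,\infty)$, such that
$Lf(x)=\sum_\delta c(x,\delta)\nabla_\delta f(x)$ on $\cX$ and, whenever
$c(x,\delta)>0$,
\[
 x,\delta x\in\cX\;,\qquad \delta^{-1}\delta x=x\;,\qquad
 c(x,\delta)\pi(x)=c(\delta x,\delta^{-1})\pi(\delta x)\;.
\]
\end{definition}

The set of \emph{oriented edges} is $E=\{(x,\delta):c(x,\delta)>0\}$. The
edge $e=(x,\delta)$ has tail $x$, head $\delta x$, reversal
$\bar e=(\delta x,\delta^{-1})$ and mass
$w(e)=c(x,\delta)\pi(x)=w(\bar e)$. A function $f$ on $\cX$ induces three
functions on $E$,
\[
 f^-(e)=f(x)\;,\qquad f^+(e)=f(\delta x)\;,\qquad \nabla f=f^+-f^-\;.
\]
For functions on $E$ we use the inner product
$\langle F,F'\rangle=\frac12\sum_e F(e)F'(e)w(e)$.

\subsection{Ricci bounds and the Hessian of the entropy}

The logarithmic mean $\theta(s,t)=\int_0^1s^pt^{1-p}\,\mathrm dp$ is
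concave, being an average of concave functions, and
$\theta(s,t)\geq\sqrt{st}$ by Jensen's inequality. Differentiating
$\theta(s,t)(\log t-\log s)=t-s$ and multiplying by $\theta$ gives
\begin{equation}\label{eq:theta}
 (t-s)\,\partial_1\theta=\frac{\theta^2}{s}-\theta\;,\qquad
 (s-t)\,\partial_2\theta=\frac{\theta^2}{t}-\theta\;.
\end{equation}
For $\rho:\cX\to(0,\infty)$ define functions on $E$ by
\[
 \hrho=\theta(\rho^-,\rho^+)\;,\qquad
 \hrho_i=\partial_i\theta(\rho^-,\rho^+)\;,\qquad
 \hat L\rho=\hrho_1\,(L\rho)^-+\hrho_2\,(L\rho)^+\;,
\]
and for $\psi:\cX\to\R$ set
\begin{equation}\label{eq:AB}
 \cA(\rho,\psi)=\langle\hrho,(\nabla\psi)^2\rangle\;,\qquad
 \cB(\rho,\psi)=\tfrac12\langle\hat L\rho,(\nabla\psi)^2\rangle
 -\langle\hrho,\nabla\psi\,\nabla L\psi\rangle\;.
\end{equation}

The form $\cA$ is the Riemannian metric that defines the transport
distance $\cW$ of \cite{Ma11} on probability densities, and $\cB$ is the
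Hessian of the entropy $\cH(\rho)=\sum_x\pi(x)\rho(x)\log\rho(x)$ in this
metric. One writes $\Ric(\cX,Q,\pi)\geq\kappa$ if $\cH$ is
$\kappa$-convex along $\cW$-geodesics. We work with the following
standard reformulation.

\begin{proposition}[{\cite[Thm.~4.5]{EM12}}]\label{prop:EM}
The bound $\Ric(\cX,Q,\pi)\geq\kappa$ is equivalent to the inequality
$\cB(\rho,\psi)\geq\kappa\cA(\rho,\psi)$ for all strictly positive
probability densities $\rho$ and all $\psi:\cX\to\R$.
\end{proposition}

\section{An edge-walk approach to Ricci bounds}\label{sec:walk}

We first show how a reversible walk on $E$ leads to a Ricci bound, and
then write down the walk.

\subsection{From a reversible walk to a Ricci bound}

An \emph{edge walk} is a Markov generator on $E$ of the form
\[
 KF(e)=\frac1{w(e)}\sum_{e'\in E}C(e,e')\big(F(e')-F(e)\big)\;,
 \qquad C(e,e')=C(e',e)\geq0\;.
\]
The symmetry of $C$ makes $K$ self-adjoint for
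$\langle\cdot,\cdot\rangle$.

\begin{proposition}\label{prop:bochner}
Suppose that an edge walk $K$ and functions $a,b:E\to[0,\infty)$ satisfy
\begin{equation}\label{eq:ends}
 (Lf)^-=K(f^-)+a\,\nabla f\;,\qquad (Lf)^+=K(f^+)-b\,\nabla f
\end{equation}
for all $f:\cX\to\R$. Then
$\Ric(\cX,Q,\pi)\geq\frac12\min_E\big(\sqrt a+\sqrt b\big)^2$.
\end{proposition}

\begin{proof}
Put $u=\nabla\psi$. Subtracting the two identities in \eqref{eq:ends}
gives the commutation formula
\begin{equation}\label{eq:comm}
 \nabla L\psi=Ku-(a+b)u\;.
\end{equation}
Since $\theta$ lies below its tangent planes and $C\geq0$, we have
$\hrho_1K(\rho^-)+\hrho_2K(\rho^+)\geq K\hrho$. Hence \eqref{eq:ends} and
\eqref{eq:theta} yield
\begin{equation}\label{eq:conc}
 \hat L\rho\;\geq\;K\hrho+\hrho^2\Big(\frac a{\rho^-}+\frac b{\rho^+}\Big)
 -(a+b)\hrho\;\geq\;K\hrho+\big(2\sqrt{ab}-a-b\big)\hrho\;,
\end{equation}
where the last step uses the arithmetic--geometric mean inequality and
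$\hrho\geq\sqrt{\rho^-\rho^+}$. Insert \eqref{eq:comm} and
\eqref{eq:conc} into \eqref{eq:AB}. As $K$ is self-adjoint,
\[
 2\cB(\rho,\psi)\;\geq\;\big\langle\hrho,\,K(u^2)-2uKu\big\rangle
 +\big\langle\hrho,\,(\sqrt a+\sqrt b)^2u^2\big\rangle\;.
\]
The first term equals
$\frac12\sum_{e,e'}C(e,e')\hrho(e)\big(u(e')-u(e)\big)^2\geq0$, so
Proposition~\ref{prop:EM} applies.
\end{proof}

\subsection{Proof of the perturbative criterion}

\subsubsection{Commuting moves}

Assume that $\delta\eta=\eta\delta$ for all $\delta,\eta\in G$ with
$\eta\neq\delta^{\pm1}$. Extend \eqref{eq:qstar} by
$q_*(x,\delta,\delta^{\pm1})=0$, and put $d=q-q_*\geq0$. Let
$e=(x,\delta)$ be an edge with head $y=\delta x$. The minimum over the
corners of a square does not depend on the order in which they are
listed, so
\begin{equation}\label{eq:sym}
 q_*(x,\delta,\eta)=q_*(x,\eta,\delta)=q_*(y,\delta^{-1},\eta)\;.
\end{equation}
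Since $d(y,\delta^{-1},\delta)=w(e)c(y,\delta)$, definition
\eqref{eq:lambda} can be rewritten as
\begin{equation}\label{eq:lambda2}
 \sum_{\eta\neq\delta^{-1}}d(y,\delta^{-1},\eta)
 =w(e)\big(c(x,\delta)-\lambda(e)\big)\;.
\end{equation}

\begin{lemma}\label{lem:walk}
There is an edge walk that satisfies \eqref{eq:ends} with
$a(e)=\lambda(e)$ and $b(e)=\lambda(\bar e)$.
\end{lemma}

\begin{proof}
Let the edge $e=(x,\delta)$, with head $y$, make the following jumps.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|c|c|c}
 &&\text{new edge}&\text{new tail, new head}&\text{weight}\\ \hline
 \text{slide by}&\eta\neq\delta^{\pm1}&(\eta x,\delta)
   &\eta x,\ \eta y&q_*(x,\delta,\eta)\\
 \text{retreat by}&\eta\neq\delta&(\eta x,\eta^{-1})
   &\eta x,\ x&d(x,\delta,\eta)\\
 \text{advance by}&\eta\neq\delta^{-1}&(y,\eta)
   &y,\ \eta y&d(y,\delta^{-1},\eta)
\end{array}
\]
A jump of positive weight ends in $E$. Let $C(e,e')$ be the total weight
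of the jumps from $e$ to $e'$. Slides by $\eta$ and by $\eta^{-1}$ undo
each other, and so do the advance from $(x,\delta)$ by $\eta$ and the
retreat from $(y,\eta)$ by $\delta^{-1}$. By \eqref{eq:sym} the two jumps
in each pair have equal weight. Thus $C$ is symmetric and defines an edge
walk $K$.

Now follow the tail. For each $\eta\neq\delta$, the first two rows move
it to $\eta x$ with total weight $q(x,\delta,\eta)=w(e)c(x,\eta)$. The
third row moves it to $\delta x$ with total weight \eqref{eq:lambda2}.
Therefore
\[
 K(f^-)(e)=\sum_{\eta\neq\delta}c(x,\eta)\nabla_\eta f(x)
 +\big(c(x,\delta)-\lambda(e)\big)\nabla_\delta f(x)
 =Lf(x)-\lambda(e)\nabla f(e)\;.
\]
For the head, advances and retreats exchange roles. By \eqref{eq:sym},
and by \eqref{eq:lambda2} for $\bar e$,
\[
 K(f^+)(e)=\sum_{\eta\neq\delta^{-1}}c(y,\eta)\nabla_\eta f(y)
 +\big(c(y,\delta^{-1})-\lambda(\bar e)\big)\nabla_{\delta^{-1}}f(y)
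 =Lf(y)+\lambda(\bar e)\nabla f(e)\;.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
If the moves commute and $\lambda_*=\min_E\lambda\geq0$, then
\begin{equation}\label{eq:main}
 \Ric(\cX,Q,\pi)\;\geq\;\frac12\min_{e\in E}
 \Big(\sqrt{\lambda(e)}+\sqrt{\lambda(\bar e)}\Big)^2\;\geq\;2\lambda_*\;.
\end{equation}
Suppose in addition that $H_1,H_2\subset G$ are disjoint with
$H_i\cup H_i^{-1}=G$, and let $\lambda_i$ be the minimum of $\lambda$
over the edges $(x,\delta)$ with $\delta\in H_i$. Then
\[
 \Ric(\cX,Q,\pi)\;\geq\;\tfrac12\big(\sqrt{\lambda_1}+\sqrt{\lambda_2}\big)^2
 \;\geq\;\tfrac12(\lambda_1+\lambda_2)\;.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:walk} and Proposition~\ref{prop:bochner} give
\eqref{eq:main}. Each of the disjoint sets $H_1,H_2$ meets every pair
$\{\delta,\delta^{-1}\}$. So one of $\lambda(e),\lambda(\bar e)$ is at
least $\lambda_1$ and the other is at least $\lambda_2$, which gives the
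second claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\subsubsection{Cayley graphs with conjugacy-invariant generators}

The non-commutative companion result \cite[Thm.~3.11]{EHMT} follows by
changing only the slides. Let $\cX=\G$ be a finite group and $G$ a
generating set, closed under inversion and conjugation and acting by left
multiplication. Let the rates $c$ be positive and reversible, with
minimum $c_*$. Choose $\alpha_1,\alpha_2,\beta\geq0$ such that
\begin{align*}
 c(\delta x,\delta)&\leq\ee^{\alpha_1}c(x,\delta)
   &&\text{if }\delta\neq\delta^{-1},\\
 \max\{c(\delta x,\eta),c(\delta x,\delta\eta\delta^{-1})\}
   &\leq\ee^{\alpha_2}c(x,\eta)&&\text{if }\eta\neq\delta^{\pm1},\\
 c(x,\eta)&\leq\beta\,c(x,\delta)&&\text{for all }\delta,\eta,
\end{align*}
for every $x$, and put $\gamma=\beta(\ee^{2\alpha_2}-1)$.

\begin{theorem}\label{thm:cayley}
Let $\eps=(|G|-1)\gamma$ if $\delta=\delta^{-1}$ for every $\delta\in G$,
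and $\eps=\ee^{\alpha_1}+(|G|-2)\gamma$ otherwise. If $\eps\leq1$, then
$\Ric(\G,Q,\pi)\geq2(1-\eps)c_*$.
\end{theorem}

\begin{proof}
We use the same squares as \cite{EHMT}. For $\eta\neq\delta^{\pm1}$, call
$(x,y,x',y')$ with $y=\delta x$ and $x'=\eta x$ a square of the first
kind if $y'=\eta\delta x$, and of the second kind if $y'=\delta\eta x$.
It is counted once in each kind if both hold. Its four sides are edges,
by conjugacy invariance. The reflections taking it to $(y,x,y',x')$ and
to $(x',y',x,y)$ preserve each kind: on the first kind they replace
$(\delta,\eta)$ by $(\delta^{-1},\eta)$ and by
$(\eta\delta\eta^{-1},\eta^{-1})$, and the second kind is obtained from
the first by exchanging $y$ and $x'$.

Let $m$ be the least value of $q$ at the four corners of a square. For
each square, let the edge from $x$ to $y$ slide to the edge from $x'$ to
$y'$ with weight $m/2$. Redefine $q_*(x,\delta,\eta)$, for
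$\eta\neq\delta^{\pm1}$, as the average of $m$ over the two kinds. Then
$q_*\leq q$, and the symmetries above show the following. The function
$q_*$ is symmetric in $\delta,\eta$. Every slide is undone by one of
equal weight. The slides that move the tail, respectively the head, by
$\eta$ have total weight $q_*(x,\delta,\eta)$, respectively
$q_*(y,\delta^{-1},\eta)$. The proof of Lemma~\ref{lem:walk} used nothing
else about $q_*$ or the slides, so the lemma holds with the new $q_*$ in
\eqref{eq:lambda}.

It remains to bound $\lambda(e)$ for $e=(x,\delta)$. In a square, the
value of $q$ at $y$ divided by its value at $x$ is
$c(\delta x,\eta)/c(x,\eta)$ or
$c(\delta x,\delta\eta\delta^{-1})/c(x,\eta)$, hence at most
$\ee^{\alpha_2}$. By symmetry this holds for any two adjacent corners. So
at each corner of a square with side $e$,
\[
 q-m\leq(\ee^{2\alpha_2}-1)\,m\leq\gamma\,c(x,\delta)w(e)\;.
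\]
Thus $\lambda(e)/c(x,\delta)$ is at least $1-(|G|-1)\gamma$ if
$\delta=\delta^{-1}$, and at least $1-\ee^{\alpha_1}-(|G|-2)\gamma$
otherwise. If both cases occur, then $|G|\geq3$, so
$\gamma\leq\eps\leq1\leq\ee^{\alpha_1}$ and the second bound is the
smaller. Hence $\lambda\geq(1-\eps)c_*$, and
Proposition~\ref{prop:bochner} applies.
\end{proof}

\section{Examples}\label{sec:examples}

The hypotheses of Theorem~\ref{thm:main} are those of \cite{EHMT}, so it
applies to the spin systems treated there. We add one example in which
the edge walk is familiar and one in which \eqref{eq:main} improves the
constant.

\subsection{Birth and death chains}

Let $\cX=\{0,\dots,n\}\subset\Z$, with moves $\pm1$, birth rates $p_k$
and death rates $r_k$, where $p_n=r_0=0$. There are no slides. The edge
$e$ from $k$ to $k+1$ advances at rate $p_{k+1}$ and retreats at rate
$r_k$, and
\[
 \lambda(e)=p_k-p_{k+1}\;,\qquad\lambda(\bar e)=r_{k+1}-r_k\;.
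\]
Here \eqref{eq:comm} is the commutation relation studied in \cite{CJ13}.
For non-increasing $p$ and non-decreasing $r$, \eqref{eq:main} is a bound
of the type obtained in \cite{Mie13}.

\subsection{Bounds for the hard-core model}

Let $\cX\subset\cX'=\{0,1\}^V$ consist of the independent sets of a
finite graph with vertex set $V$ and maximal degree $\Delta$. Particles
are removed at rate $1$ and, where allowed, inserted at rate $\nu>0$, so
that $\pi(x)\propto\nu^{|x|}$. The moves are the coordinate flips
$\delta_i$.

\begin{corollary}
If $\nu\Delta\leq1$, then
$\Ric(\cX,Q,\pi)\geq\frac12\big(1-\nu(\Delta-1)\big)
+\sqrt{\nu(1-\nu\Delta)}$.
\end{corollary}

\begin{proof}
Consider the square spanned by $\delta_i\neq\delta_j$ at a configuration
$z\in\cX$ in which $i$ and $j$ are vacant. If $\delta_i\delta_jz\in\cX$,
then $q=\nu^2\pi(z)$ at all four corners, so $d=0$. Otherwise $q$
vanishes at all corners except possibly $z$. It equals $\nu^2\pi(z)$
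there if $\delta_iz,\delta_jz\in\cX$, which forces $i$ and $j$ to be
adjacent. For the insertion edge $e=(z,\delta_i)$, of mass $\nu\pi(z)$,
this gives $\lambda(e)=\nu$ and $\lambda(\bar e)\geq1-\nu\Delta$. Now
apply \eqref{eq:main}.
\end{proof}

The bound in \cite{EHMT} consists of the first term alone, and the bound
in \cite{Ped25} has $\min\{\nu,1-\nu\Delta\}$ in place of the square
root.

\end{document}
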